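# On the extinction time of supercritical oriented percolation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, throughout the supercritical phase of oriented bond percolation on the square lattice, the probability that the cluster of the origin dies exactly at time $n$ is asymptotic to $Cn^{-3/2}e^{-\gamma n}$. This also gives the exact speed at which the density of the process approaches equilibrium.

## 1. Introduction

The subject of this paper is the probability that a cluster of supercritical oriented percolation lives for a long time and then dies. There are two reasons for studying it. By self-duality, it measures how fast the process started from the full configuration relaxes to equilibrium. It is also the finite-size correction on which the series expansions of the percolation probability are based [1, 2].

We first recall the model; see [6] for background. The *sites* are the points $(x,n)\in\mathbb Z^2$ with $x+n$ even, and those with second coordinate $n$ form *level* $n$. From $(x,n)$ there is a *bond* to each of $(x\pm1,n+1)$. Bonds are open with probability $p$ and closed with probability $q=1-p$, independently. The *extinction time* $\tau$ is the first level that cannot be reached from the origin by an open path. We assume throughout that $p_c<p<1$, so that $0<\mathbb P(\tau=\infty)<1$.

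Let $r_n$ be the position of the rightmost site on level $n$ that can be reached from $(-\infty,0]\times\{0\}$, and put
$$\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\mathbb E\,e^{-\lambda r_n},\qquad \mu=-\min_{\lambda\ge0}\Lambda(\lambda).$$
We check in Section 2.2 that $\mu$ is well defined and positive.

**Theorem 1.1.** *For every $p\in(p_c,1)$ there is a constant $C_p\in(0,\infty)$ such that*
$$\mathbb P(\tau=n)=C_p\,n^{-3/2}e^{-2\mu n}\bigl(1+O(1/n)\bigr).$$

Let $\rho_n$ be the probability that a given site on level $n$ can be reached from level $0$. Reversing all bonds shows that $\rho_n=\mathbb P(\tau>n)$. Summation therefore gives the following.

**Corollary 1.2.** *For every $p\in(p_c,1)$,*
$$\rho_n-\rho_\infty=\frac{C_p}{e^{2\mu}-1}\,n^{-3/2}e^{-2\mu n}\bigl(1+O(1/n)\bigr).$$

The bound $\mathbb P(n<\tau<\infty)\le Ce^{-cn}$ goes back to Durrett and Griffeath [7] (see also [6]). Durrett, Schonmann and Tanaka [8] compared the various exponential decay rates of the model, and we claim no novelty for the exponential rate. What is new is the power of $n$ and the existence of the constant.

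The exponent $3/2$ is suggested by the expansion of Baxter and Guttmann [1], studied rigorously by Bousquet-Mélou [2]. For fixed $n$, the leading coefficient of $\mathbb P(\tau=n)$ as $q\to0$ is the $n$-th Catalan number. This says nothing about a fixed $p$, however, and we are not aware of an earlier proof of the exponent for any $p\in(p_c,1)$.

The closest result is that of Campanino, Ioffe and Louidor [5], who found the sharp asymptotics of finite connections in supercritical *unoriented* planar percolation. There a long finite cluster is bounded by two subcritical dual clusters, to which Ornstein–Zernike theory [3, 4] applies. We follow their general plan of reducing the problem to two random walks that must not meet. In the oriented model, though, every dual cluster is infinite, and the renewal structure has to be obtained in another way. Our argument uses planarity, and it does not give $C_p$ in closed form.

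We end this introduction with a sketch of the proof, which also describes the layout of the paper. Section 2 collects notation and known facts, among them Kuczek's decomposition [13] of the right edge into independent pieces. In Section 3 we cut the cluster along its leftmost path. This expresses $\mathbb P(\tau=n)$ *exactly* as the probability that two independent trajectories do not meet.

In Section 4 we tilt both trajectories exponentially and deduce Theorem 1.1 from two lemmas. Lemma 4.2 concerns a random walk killed near a wall, and is proved in Section 5. Lemma 4.1 says that the tilted pieces are centred and have exponential tails. This is the main difficulty. It is a consequence of Theorem 6.1, to which Section 6 is devoted.

## 2. Preliminaries

### 2.1. Notation and conventions

The letters $c,C$ denote positive constants that depend only on $p$ and may change from line to line. We identify a path with the sequence of its positions on successive levels. By parity, two paths cannot change their order without sharing a site. In particular, the pointwise maximum and minimum of two open paths are open paths.

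For a set $A$ of sites on level $0$, let $\xi^A_n$ be the set of positions on level $n$ that can be reached from $A$. We write $\xi_n=\xi_n^{(-\infty,0]}$, so that $r_n=\max\xi_n$. Almost surely, every $\xi_n$ is unbounded to the left.

### 2.2. The right edge

We use two estimates from [6, Secs. 10, 11]. For $p>p_c$ there is $a>0$ such that
$$\mathbb P(r_n\le an)\le Ce^{-cn},\qquad \mathbb P(\xi^A_n=\emptyset\text{ for some }n)\le Ce^{-c|A|}.\tag{2.1}$$

Occupying all sites to the left of $r_n$ on level $n$ can only increase the later edges. Hence
$$r_{n+m}\le r_n+r'_m,\tag{2.2}$$
where $r'_m$ is a copy of $r_m$ independent of $r_n$. For $\lambda\ge0$ put $b_n(\lambda)=\mathbb Ee^{-\lambda r_n}$. Then $b_n\ge e^{-\lambda n}$ and $b_{n+m}\ge b_nb_m$. So $\Lambda=\sup_n n^{-1}\log b_n$ exists in $(-\infty,\infty]$, is convex and lower semicontinuous, and satisfies
$$b_n(\lambda)\le e^{n\Lambda(\lambda)}.\tag{2.3}$$

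If $r_n=-y<-2n$, then no site of $(n-y,0]$ reaches level $n$. By (2.1), this has probability at most $Ce^{-cy}$. Treating the ranges $r_n>an$, $-2n\le r_n\le an$ and $r_n<-2n$ separately, we find that $\Lambda(\lambda)<0$ for small $\lambda>0$. Moreover, $\Lambda(0)=0$, and $\Lambda\ge\log b_1\to\infty$ as $\lambda\to\infty$. Thus $\Lambda$ attains its minimum. We fix a minimiser $\theta$, and we have
$$\theta>0,\qquad \mu=-\Lambda(\theta)>0.$$

### 2.3. Break levels

Fix a horizon $n$. A level $k\in[0,n]$ is a *break level* if $(r_k,k)$ is connected to level $n$. This is a finite version of the break points of Kuczek [13]. Level $n$ is always a break level. If $k$ is a break level, then, for $k\le j\le n$, the edge $r_j$ is the right edge of the cluster of $(r_k,k)$. Indeed, a path to $(r_j,j)$ must meet any path from $(r_k,k)$ to level $j$.

Consider a configuration between levels $0$ and $m$, with horizon $m$. We call it

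* a *regular piece* if $m\ge1$ and its break levels are exactly $0$ and $m$;
* an *initial piece* if its only break level is $m$, where we allow the empty piece with $m=0$.

In both cases, $m$ is the *length* of the piece and $X=r_m$ is its *displacement*. In a regular piece, $|r_k|\le k$ for all $k$.

**Lemma 2.1.** *Cutting a configuration at its break levels, and moving each site $(r_k,k)$ at which we cut to the origin, produces an initial piece followed by a sequence of regular pieces. Every such sequence of total length $n$ arises, and probabilities multiply.*

*The trajectory $(r_k)$ is the concatenation of the trajectories of the pieces. The origin reaches level $n$ if and only if the initial piece is empty. In that case, the rightmost open path from the origin to level $n$ is the concatenation of the rightmost paths of the pieces.*

*Proof.* Let $k'$ be a break level and let $k<k'$. If $(r_k,k)$ reaches level $k'$, then it reaches $(r_{k'},k')$, and hence level $n$. The converse is clear. So the break levels below $k'$ are the same for the horizons $k'$ and $n$.

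Above a break level, the edge depends only on the cluster of the site at which we cut. Different pieces involve disjoint sets of bonds. Finally, the sites at which we cut lie on one open path, and no path from the origin passes to the right of them. ∎

### 2.4. Standard tools

We use the inequalities of Harris and of van den Berg and Kesten (BK) for decreasing events; see [10, Ch. 2]. We also need two classical theorems.

*Kendall's theorem* [14, Thm. 15.1.1]. Consider a discrete renewal process whose increments equal $1$ with positive probability. The increments have a finite exponential moment if and only if the probability of a renewal at time $n$ converges geometrically fast to a positive limit.

*The transfer theorem* [9]. Let $U(z)=\sum u_nz^n$ be analytic in a disc of radius larger than $1$ slit along $[1,\infty)$. Suppose that, near $z=1$, it is a convergent power series in $\sqrt{1-z}$ with linear coefficient $-A\neq0$. Then
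$$u_n=\frac{A}{2\sqrt\pi}\,n^{-3/2}\bigl(1+O(1/n)\bigr).$$

## 3. Two independent paths

In this section we carry out the first step of the proof, by means of the classical device of conditioning on an extremal path. On the event $\tau>n$, let $L$ be the leftmost open path from the origin to level $n$. For a site $(y,n)$ and $0\le k\le n+1$, let $s^y_k$ be the leftmost position on level $k$ that is connected to $[y+1,\infty)\times\{n+1\}$.

**Lemma 3.1.** *For $n\ge0$ we have*
$$\mathbb P(\tau=n+1)=q\sum_\pi\mathbb P(L=\pi)\;\mathbb P\bigl(s^{\pi_n}_k>\pi_k\text{ for }0\le k\le n\bigr),\tag{3.1}$$
*where the sum is over all paths $\pi$ from the origin to level $n$.*

*Proof.* Fix $\pi$ and put $y=\pi_n$. Every bond between levels $0$ and $n$ that is not on $\pi$ lies to its left or to its right. We also count the bonds ending in $[y+1,\infty)\times\{n+1\}$ as lying to the right. The event $L=\pi$ depends only on the bonds on $\pi$ and to its left.

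Suppose that $L=\pi$. An open path from the origin to level $n+1$ stays weakly to the right of $\pi$. After its last site on $\pi$, it either uses the bond $e$ from $(y,n)$ to $(y-1,n+1)$, or it uses only bonds to the right of $\pi$.

Let $E$ be the event that no site of $\pi$ is joined to $[y+1,\infty)\times\{n+1\}$ by open bonds to the right of $\pi$. We have shown that, given $L=\pi$, we have $\tau=n+1$ exactly when $e$ is closed and $E$ occurs. The three events involved are independent.

It remains to identify $E$ in an unconditioned configuration. If $s^y_k>\pi_k$ for all $k\le n$, then clearly $E$ occurs. Suppose that $s_k^y\le\pi_k$ for some $k$. An open path from $(s^y_k,k)$ to $[y+1,\infty)\times\{n+1\}$ is at a position $\ge y$ on level $n$, so it meets $\pi$. Its part after the last meeting shows that $E$ fails. ∎

Both factors in (3.1) can be expressed through the right edge. The path $L$ is the mirror image of the rightmost path. A rotation by $180^\circ$ shows that
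$$(s^y_k)_k\quad\text{has the law of}\quad(y+1-r_{n+1-k})_k.\tag{3.2}$$

## 4. Proof of Theorem 1.1

We give a piece of length $m$ and displacement $X$ the density $e^{-\theta X+\mu m}$ with respect to $\mathbb P$. This defines a measure $Q$ on the regular pieces of all lengths, and a measure $Q'$ on the initial pieces.

**Lemma 4.1.** *The measure $Q$ is a probability measure, and $X$ has mean zero under $Q$. There is $\eta>0$ such that $e^{\eta(m+|X|)}$ is integrable with respect to both $Q$ and $Q'$.*

This is proved at the end of Section 6. The second ingredient is proved in Section 5.

**Lemma 4.2.** *Let $(T,\Delta,Y)$ be an integer-valued random vector such that:*

1. *$T\ge1$ has a finite exponential moment, $|\Delta|\le2T$, and $\max(0,-\Delta)\le Y\le2T$;*
2. *$\mathbb E\Delta=0$ and $\mathbb P(\Delta=1)>0$;*
3. *$p_t:=\mathbb P(T=t,\ \Delta=Y=0)>0$ for $t=1,2$.*

*For $m\ge0$ and $d\ge1$, let $0\le H_m(d)\le Ce^{-c(m+d)}$, with $H_0(d)>0$. Put $h_z=\sum_mH_mz^m$ and*
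$$(K_zf)(d)=\mathbb E\bigl[z^Tf(d+\Delta);\,Y<d\bigr],\qquad d\ge1.$$
*Then the coefficients of*
$$U(z)=\sum_{d\ge1}e^{-2\theta d}\sum_{j\ge0}(K_z^jh_z)(d)\tag{4.1}$$
*satisfy $u_n=A\,n^{-3/2}(1+O(1/n))$ for some $A>0$.*

*Proof of Theorem 1.1.* We apply Lemma 2.1 to both factors of (3.1), using (3.2), and read everything upwards from level $0$.

* The path $\pi$ is made of reflected regular pieces of total length $n$. A piece of displacement $X$ moves it by $-X$.
* The trajectory $s$ is made of rotated regular pieces, followed by one rotated initial piece, of total length $n+1$. A piece of displacement $X$ moves it by $X$.

Call $g_k=(s_k-\pi_k)/2$ the *gap*. The constraints are $g_k\ge1$ for $0\le k\le n$, and $s_{n+1}=\pi_n+1$.

The displacements of all the pieces add up to $1-2g_0$, and their lengths add up to $2n+1$. Passing from $\mathbb P$ to $Q$ and $Q'$ therefore gives
$$\mathbb P(\tau=n+1)=q\,e^{\theta-\mu(2n+1)}\,u_n,\tag{4.2}$$
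where $u_n$ is the integral of $e^{-2\theta g_0}$, with respect to the products of $Q$ and $Q'$, over all pairs of sequences of pieces that satisfy the constraints. We show that the $u_n$ are the coefficients of a series of the form (4.1).

Take two independent infinite sequences of pieces with law $Q$, one for $\pi$ and one for $s$. A *common level* is level $0$, or a level at which a regular piece ends in both sequences. The common levels cut the pair into independent, identically distributed blocks. Let $T$ be the length of the first block, and put
$$\Delta=g_T-g_0,\qquad Y=\max_{0\le k\le T}(g_0-g_k).$$
The gap stays positive throughout the block exactly when $Y<g_0$.

We check the hypotheses of Lemma 4.2. The probability that $n$ is a common level is the square of the renewal probability of one sequence. Lemma 4.1 and two applications of Kendall's theorem thus show that $T$ has an exponential moment. The bounds in (1) follow from $|r_k|\le k$. Wald's identity and Lemma 4.1 give $\mathbb E\Delta=0$.

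Regular pieces of length $1$ have $X=\pm1$, each with positive probability. This gives $\mathbb P(\Delta=1)>0$ and $p_1>0$. Next, there are regular pieces of length $2$ with rightmost path $(0,-1,-2)$, in which $(1,1)$ is reached but is a dead end. Using such a piece for $\pi$, and two pieces of length $1$ with $X=1$ for $s$, we get $p_2>0$.

Now cut a pair contributing to $u_n$ at its last common level $k\le n$, and put $m=n-k$. Below the cut we have complete blocks. Above it, $\pi$ consists of regular pieces of total length $m$. The trajectory $s$ consists of regular pieces of total length $j$, for some $0\le j\le m+1$, followed by an initial piece of length $i=m+1-j$ and displacement $X$. Let $H_m(d)$ be the total mass of those upper parts that start from gap $d$ and satisfy the constraints. Then $\sum u_nz^n$ is exactly (4.1).

For given $j$, the regular pieces of an upper part have mass at most $\mathbb P(T\ge j)$, since they contain no further common level. The constraint on the top level determines $d$ and forces $2d\le2m+2+|X|$. As $m<i+j$, Lemma 4.1 yields
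$$\sum_{m,d}e^{c(m+d)}H_m(d)<\infty$$
for small $c$. Finally, $H_0(d)>0$, because there are initial pieces of length $1$ and displacement $1-2d$.

The theorem now follows from (4.2) and Lemma 4.2. ∎

## 5. A random walk killed near a wall

*Proof of Lemma 4.2.* Write $K=K_1$. This is the transition operator of a killed walk on the positive integers. A centred non-degenerate walk eventually becomes negative, so $K^j1\to0$ pointwise. This gives a maximum principle:
$$\text{if $f$ is bounded and }f\le Kf,\text{ then }f\le0.\tag{5.1}$$

By (1)–(3), the function
$$\psi(t)=\frac{1-\mathbb Ee^{it\Delta}}{2-2\cos t}$$
is periodic, analytic near the real axis, and has no real zeros. So the Fourier coefficients of $1/\psi$ are $O(e^{-\eta_0|d|})$ for some $\eta_0>0$.

Fix $\eta\in(0,\eta_0)$ so small that $\mathbb Ee^{10\eta T}<\infty$ and $H_m(d)\le Ce^{-2\eta(m+d)}$. Let $\mathcal B$ be the Banach space of functions on the positive integers with norm $\sup_de^{\eta d}|g(d)|$.

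*Step 1. The map $(a,g)\mapsto(1-K)(a+g)$ is a bijection from $\mathbb C\oplus\mathcal B$ to $\mathcal B$.*

The map is bounded, since $(1-K)1=\mathbb P(Y\ge d)$. It is injective by (5.1).

For surjectivity, put $w(d)=M-e^{-\eta d}$. Then
$$(1-K)w(d)=(\mathbb Ee^{-\eta\Delta}-1)e^{-\eta d}+M\,\mathbb P(Y\ge d)-\mathbb E[e^{-\eta(d+\Delta)};Y\ge d].$$
Here $\mathbb Ee^{-\eta\Delta}>1$. The last term is $o(e^{-\eta d})$, and it vanishes whenever $\mathbb P(Y\ge d)$ does. So, for large $M$, we have $w\ge0$ and $(1-K)w\ge ce^{-\eta d}$. Consequently, for $h\in\mathcal B$, the series $f=\sum_jK^jh$ converges to a bounded solution of $(1-K)f=h$.

Extend $f$ by zero to $\mathbb Z$. Then $f(d)-\mathbb Ef(d+\Delta)=O(e^{-\eta|d|})$ on all of $\mathbb Z$. Applying the convolution operator with symbol $1/\psi$, we see that the second difference of $f$ is $O(e^{-\eta|d|})$ as well. Since $f$ is bounded, it follows that $f(d)=a+O(e^{-\eta d})$ as $d\to\infty$, for some constant $a$.

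*Step 2. Behaviour near $z=1$.*

For small complex $\kappa$, define $z(\kappa)$ near $1$ by $\mathbb E[z^Te^{-\kappa\Delta}]=1$. Then
$$z(\kappa)=1-\sigma\kappa^2+O(\kappa^3),\qquad\sigma=\frac{\mathbb E\Delta^2}{2\,\mathbb ET}>0.$$
For $z=z(\kappa)$, the operator $1-K_z$ sends $e^{-\kappa d}$ to $e^{-\kappa d}\,\mathbb E[z^Te^{-\kappa\Delta};Y\ge d]$, which lies in $\mathcal B$. Hence
$$(a,g)\mapsto(1-K_{z(\kappa)})(ae^{-\kappa d}+g)$$
is an analytic family of bounded operators from $\mathbb C\oplus\mathcal B$ to $\mathcal B$. By Step 1, it is invertible near $\kappa=0$. We obtain $a_\kappa\in\mathbb C$ and $g_\kappa\in\mathcal B$, analytic in $\kappa$, such that
$$f_\kappa(d)=a_\kappa e^{-\kappa d}+g_\kappa(d)\quad\text{solves}\quad(1-K_{z(\kappa)})f_\kappa=h_{z(\kappa)}.\tag{5.2}$$

For small real $\kappa>0$ we have $0<z(\kappa)<1$, so the bounded solution is unique and equals $\sum_jK_z^jh_z$. Therefore
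$$U(z(\kappa))=V(\kappa):=\sum_de^{-2\theta d}f_\kappa(d),$$
and $V$ is analytic at $0$. Now $\kappa$ is an analytic function of $\sqrt{1-z}$, with derivative $\sigma^{-1/2}$ at $0$. So, near $z=1$, the function $U$ is a convergent series in $\sqrt{1-z}$ with linear coefficient $V'(0)\sigma^{-1/2}$.

*Step 3. We have $V'(0)<0$.*

The function $f_0=\sum_jK^jh_1$ is strictly positive and satisfies $f_0\ge Kf_0$. We claim that $a_0>0$. The function $\phi(d)=e^{-\eta d/2}$ satisfies $K\phi\ge\phi$ for all $d$ beyond some $d_0$. Choose $\varepsilon>0$ with $\varepsilon\phi\le f_0$ for $d\le d_0$. Then $(\varepsilon\phi-f_0)_+$ satisfies the hypothesis of (5.1), so $f_0\ge\varepsilon\phi$ everywhere. Hence $f_0\notin\mathcal B$, and the claim follows.

Now differentiate (5.2) at $\kappa=0$. Since $z'(0)=0$, the derivative $\dot f(d)=-a_0d+O(1)$ satisfies $\dot f=K\dot f$. Applying (5.1) to its positive part gives $\dot f\le0$. As $\dot f\not\equiv0$, we get $V'(0)<0$.

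*Step 4. The rest of the unit circle.*

Let $|z|=1$ and $z\ne1$. The norm of $K_z$ on bounded functions is at most
$$1-p_1-p_2+|p_1z+p_2z^2|<1.$$
Both $K_z$ and $h_z$ are analytic in a disc of radius larger than $1$, so $U$ is analytic at $z$. The transfer theorem completes the proof. ∎

## 6. Auxiliary results for the right edge

In this section we prove Lemma 4.1. Let $N_n$ be the event that, for the horizon $n$, there is no break level strictly between $0$ and $n$. The lemma will follow from the next theorem, which is what Ornstein–Zernike theory calls a mass gap.

**Theorem 6.1.** *The function $\Lambda$ is finite near $\theta$, and $\Lambda'(\theta)=0$. There is $\delta>0$ such that, for all $\lambda$ sufficiently close to $\theta$ and all $n$,*
$$\mathbb E[e^{-\lambda r_n};N_n]\le Ce^{-(\mu+\delta)n}.$$

### 6.1. Dual paths

The *dual sites* are the points $(x,n)$ with $x+n$ odd. A *step* leads from a dual site to one of its four diagonal neighbours, and it crosses exactly one bond. A step to the right is always *allowed*. A step to the left is allowed if the bond it crosses is closed. A *dual path* is a self-avoiding sequence of allowed steps. Its law is invariant under reflection of time. A *bridge* of height $h$ is a dual path whose endpoints are $h$ levels apart and which stays weakly between their levels.

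The usual contour argument (cf. [6, Sec. 10]) gives the following, for dual sites $(u,j)$ and $(v,k)$ with $j<k$.

**(D)** *There is a bridge from $(u,j)$ to $(v,k)$ if and only if no open path leads from $(-\infty,u)\times\{j\}$ to $(v,\infty)\times\{k\}$.*

Indeed, a bond that crosses a bridge from its left side to its right side does so at a step to the left, and is therefore closed. Conversely, surround each site reached from $(-\infty,u)\times\{j\}$ by the diamond formed by its four nearest dual sites. Follow the right boundary of the union from $(u,j)$ to level $k$, continue by steps to the right until $(v,k)$, and erase loops.

Let $\mathcal C$ be a class of self-avoiding paths with a fixed starting point, and let $\lambda>0$. We define the *weight* of $\mathcal C$ as
$$\sum_{v=(v_1,v_2)}e^{-\lambda v_1}\,\mathbb P(\text{some path in $\mathcal C$ with displacement $v$ is allowed}).$$
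By the BK inequality, *weights are submultiplicative under concatenation*. We use this repeatedly.

By (D) and (2.3), the ascending bridges of height $n\ge1$ have weight
$$\beta_n(\lambda)=\sum_{y\equiv n\ (2)}e^{-\lambda y}\,\mathbb P(r_n\le y)=\frac{b_n(\lambda)}{1-e^{-2\lambda}}\le\frac{e^{n\Lambda(\lambda)}}{1-e^{-2\lambda}}.\tag{6.1}$$
The descending bridges have the same weight.

Let $G(v)$ be the probability that there is a dual path with displacement $v$ from a given dual site. We write $|v|$ for the maximum norm.

**Lemma 6.2.** *There is $\varepsilon_0\in(0,\theta)$ such that $\sum_ve^{-\theta v_1+2\varepsilon_0|v|}G(v)<\infty$.*

*Proof.* We use the decomposition of Hammersley and Welsh [11]. Cut a dual path at a lowest point. Cut the part after this point at the last visit to its highest level, cut the remainder at the last visit to its lowest level, and so on. This produces bridges of heights $h_1\ge h_2>h_3>\cdots$. Treat the part before the lowest point in the same way, backwards. By (6.1),
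$$\chi:=\sum_ve^{-\theta v_1}G(v)\le\prod_{n\ge1}(1+\beta_n(\theta))^4<\infty.$$

Next we argue as in the Simon–Lieb inequality. Choose $R$ such that the terms with $|v|=R$ contribute at most $1/4$ to $\chi$. Cut a path whenever it first reaches distance $R$ from the previous cut. The sum in the lemma is then at most $\chi\sum_{j\ge0}4^{-j}e^{2\varepsilon_0R(j+1)}$, which is finite for small $\varepsilon_0$. ∎

The following consequences hold uniformly for $|\lambda-\theta|\le\varepsilon_0$.

* All dual paths together have weight at most $C$.
* The dual paths that reach distance $d$ from their starting point have weight at most $Ce^{-\varepsilon_0d}$. (Cut them when they first do so.)
* In particular, $\Lambda(\lambda)<0$.

Being convex and finite near $\theta$, the function $\Lambda$ is continuous there.

### 6.2. Differentiability at the minimum

**Lemma 6.3.** *We have $b_n(\lambda)\ge ce^{n\Lambda(\lambda)}$, uniformly for $|\lambda-\theta|\le\varepsilon_0$.*

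*Proof.* Let $w_n$ be the weight of the dual paths that start on level $0$ and end at their first visit to level $n$. Then $w_{n+m}\le w_nw_m$ and $\beta_n\le Cw_n$. Hence $w_n\ge e^{n\Lambda}$.

Cutting such a path at a lowest point, on level $-k$ say, we obtain
$$e^{n\Lambda}\le w_n\le C\sum_{k\ge0}e^{-\varepsilon_0k}\,b_{n+k}.$$
Since $b_{n+k}\le e^{n\Lambda}$, the terms with $k>k_0$ contribute at most $\frac12e^{n\Lambda}$, for a suitable constant $k_0$. So $b_{n+k}\ge ce^{n\Lambda}$ for some $k\le k_0$. It follows that
$$b_{n+k_0}\ge b_{n+k}b_{k_0-k}\ge ce^{n\Lambda}\ge ce^{(n+k_0)\Lambda}.$$
The finitely many remaining indices are covered by $b_n\ge e^{-\lambda n}$. ∎

The passage from such two-sided bounds to differentiability has a precedent in the work of Heurteaux [12] on quasi-Bernoulli measures.

**Lemma 6.4.** *We have $\Lambda'(\theta)=0$.*

*Proof.* Let $u\le v$ be the left and right derivatives of $\Lambda$ at $\theta$, and suppose that $u<v$. Define measures on $\mathbb R$ by
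$$\nu_n(I)=\mathbb E[e^{-\theta r_n+\mu n};\,-r_n/n\in I].$$
Then $\int e^{tx}\,d\nu_n=e^{\mu n}b_n(\theta+t/n)$. By (2.3) and Lemma 6.3, the $\nu_n$ are tight, and every subsequential limit $\nu$ satisfies
$$c_0\le\int e^{t(x-v)}\,d\nu\le1\qquad\text{for all }t>0,$$
where $c_0$ is the constant of Lemma 6.3. Letting $t\to\infty$ gives $\nu(\{v\})\ge c_0$. Negative $t$ give $\nu(\{u\})\ge c_0$ in the same way. So $\liminf\nu_n(I)\ge c_0$ for every neighbourhood $I$ of $u$ or of $v$.

Fix $t\in(0,1)$. For large $N$, put $n=\lfloor tN\rfloor$ and $m=N-n$. By (2.2),
$$\mathbb P(r_N\le y)\ge\mathbb P(r_n+r'_m=y).$$
Consider the terms of $e^{\mu N}\beta_N(\theta)$ in (6.1) for which $-y/N$ lies in a given neighbourhood of $tu+(1-t)v$. For large $N$, they contribute at least $c_0^2/2$. Taking $J$ values of $t$ and disjoint neighbourhoods, we get $e^{\mu N}\beta_N(\theta)\ge Jc_0^2/2$. For large $J$ this contradicts (6.1).

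Thus $u=v$, and the common value is $0$ because $\theta$ is a minimiser. ∎

### 6.3. Wedges and overhangs

From now on, weights are taken at $\lambda=\theta$. Fix $\alpha\in(0,1)$ with $\alpha\theta<\mu$, and let
$$W=\{(x,j):j\ge0,\ x\le-\alpha j\}.$$
Let $D$ be the first level that cannot be reached from the origin by an open path inside $W$.

**Lemma 6.5.** *We have $\mathbb P(D=m)\le Ce^{-cm}$ for finite $m$, and $\mathbb P(D=\infty)>0$.*

*Proof.* Suppose that $D=m$. Surround the sites reached inside $W$ by their diamonds. Follow the outer boundary of the union counterclockwise, starting and ending at $(-1,0)$. Every step is allowed, except possibly those that cross a bond leading out of $W$.

Take an open path in $W$ from the origin to a site $(y,m-1)$, and extend it vertically to $(0,-1)$ and $(y,m)$. All the exceptional steps lie to its right. So they all occur before the boundary passes through $(y,m)$.

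The last exceptional step crosses a bond from some $(x,j)\in W$ to $(x+1,j+1)\notin W$, with $j<m$. It ends at $(x,j+1)$, and there are at most $m$ possibilities for this point. The rest of the boundary is a dual path to level $m$, followed by a descending bridge of height $m$. Its horizontal displacement is $-1-x\le\alpha m$.

Let $E_m$ be the decreasing event that such a dual path exists. By (6.1),
$$\mathbb P(D=m)\le\mathbb P(E_m)\le Cm\,e^{\alpha\theta m}e^{-\mu m}\le Ce^{-cm}.$$

Now choose $m_0$ with $\sum_{m>m_0}\mathbb P(E_m)<1$, and condition on the path $(-j,j)$, $0\le j\le m_0$, being open. Then $D>m_0$. By the Harris inequality, $D=\infty$ with positive conditional probability. ∎

Fix $n$ and $y\equiv n\pmod2$. Let $S$ be the set of sites on levels $0,\dots,n$ that are connected to $(y,\infty)\times\{n\}$, and let $s_k$ now denote its leftmost position on level $k$. Then
$$s_n=y+2,\qquad s_{k+1}\le s_k+1,\qquad B_y:=\{r_n\le y\}=\{s_0>0\}.$$
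On $B_y$, no site reached from $(-\infty,0]\times\{0\}$ lies in $S$. Nevertheless, $r_k$ may exceed $s_k$. Given $M$, we call a level $k\in(0,n)$ an *overhang* if $r_k-s_k>M$.

**Lemma 6.6.** *For every $\varepsilon>0$ there are $M$ and $\delta>0$ such that*
$$\sum_ye^{-\theta y}\,\mathbb P(B_y,\text{ and there are at least $\varepsilon n$ overhangs})\le Ce^{-(\mu+\delta)n}.$$

*Proof.* On $B_y$, choose a bridge from $(1,0)$ to $(y+1,n)$. Let $\ell_k$ be its part between the first and the last visit to level $k$. Let $d_k$ be the largest distance that $\ell_k$ reaches from its starting point.

The parts before and after $\ell_k$ are bridges. By (D), $r_k$ lies to the left of the start of $\ell_k$, and $s_k$ lies to the right of its end. So $d_k>M$ at every overhang.

If $\ell_k$ and $\ell_{k'}$ overlap, then each of them visits the level of the other, and hence $|k-k'|\le d_k$. We can therefore greedily select overhangs $k_1<\dots<k_j$ with disjoint parts $\ell_{k_i}$, such that $\sum_i(2d_{k_i}+1)\ge\varepsilon n$. In particular, $\sum_id_{k_i}\ge\varepsilon n/3$.

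The rest of the path consists of $j+1$ bridges whose heights add up to $n$. By (6.1) and the consequences of Lemma 6.2, the sum in the statement is at most
$$Ce^{-\mu n}\sum_j\binom nj\sum_{\substack{d_1,\dots,d_j>M\\ \sum d_i\ge\varepsilon n/3}}\ \prod_{i=1}^jCe^{-\varepsilon_0d_i}\;\le\;Ce^{-\mu n}e^{-\varepsilon_0\varepsilon n/6}\Bigl(1+C\sum_{d>M}e^{-\varepsilon_0d/2}\Bigr)^n.$$
It suffices to take $M$ large. ∎

### 6.4. Proof of Theorem 6.1 and Lemma 4.1

*Proof of Theorem 6.1.* The assertions about $\Lambda$ have been proved. For the estimate, we first take $\lambda=\theta$. It is enough to bound
$$\sum_ye^{-\theta y}\,\mathbb P(B_y\cap N_n).$$
We begin by discarding three parts of this sum, each of which is at most $Ce^{-(\mu+c)n}$.

1. The terms with $y<-\alpha n/4$. For $h>0$ they contribute at most $e^{-h\alpha n/4}\beta_n(\theta+h)$. By Lemma 6.4, $\Lambda(\theta+h)=-\mu+o(h)$, so it suffices to take $h$ small.
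2. The event $s_0>\alpha n/4$. With $i=\lfloor\alpha n/8\rfloor$, it has probability at most $\mathbb P(r_n\le y-2i)$. So it contributes at most $e^{-2\theta i}\beta_n(\theta)$.
3. The event that there are at least $\alpha n/8$ overhangs, with $M$ given by Lemma 6.6 for $\varepsilon=\alpha/8$.

Call $k$ a *cone level* if
$$s_j\ge s_k-\alpha(j-k)\qquad\text{for all }j\in[k,n].$$
Outside cases (1) and (2), the function $k\mapsto\min_{j\ge k}(s_j+\alpha j)$ increases by at least $\alpha n/2$ between $0$ and $n$. It can increase from $k$ to $k+1$ only if $k$ is a cone level, and then by at most $2$. So there are at least $\alpha n/4$ cone levels below $n$.

Call $k\in[1,n-2]$ *eligible* if it is a cone level and not an overhang. Outside the three cases, there are at least $\alpha n/8-2$ eligible levels.

We now condition on $S$ and on the bonds ending in $S$. This determines whether $B_y$ occurs, and we suppose that it does. Since $S$ can be explored downwards, level by level, the bonds ending outside $S$ remain independent, each open with probability $p$. We reveal them upwards, level by level, and use a restart argument in the manner of [7]. Whether level $k$ is eligible is known once we have reached it.

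At an eligible level $k$, let $x$ be the largest element of $\xi_k$ below $s_k$. A *trial* at level $k$ *succeeds* if both of the following hold.

* (a) The bond from $(x,k)$ to $(x+1,k+1)$ is closed, and so are all bonds leaving the sites of $\xi_k$ to the right of $s_k$.
* (b) There is an infinite open path from $(x,k)$ inside $(x,k)+W$.

If the trial succeeds, then $r_{k+1}=x-1$, and $k+1$ is a break level. So no trial succeeds on $N_n$.

Condition (a) involves at most $M+1$ bonds. Each of them is either unrevealed, or ends in $S$ and is then known to be closed. Thus (a) has conditional probability at least $q^{M+1}$. Since $k$ is a cone level, the wedge $(x,k)+W$ avoids $S$. Its bonds are therefore unrevealed, and they are distinct from those in (a).

We assign to a failed trial the *duration* $D'=1$ if (a) fails. Otherwise its duration is the variable $D$ of the translated wedge. In both cases, the failure is known on level $k+D'$. By Lemma 6.5, there is $\delta_1>0$, depending only on $p$, such that
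$$\mathbb E\bigl[e^{\delta_1D'};\text{ the trial fails}\,\big|\,\text{the past}\bigr]\le1.\tag{6.2}$$

Make a trial at the first eligible level. After a failure at level $k$, make the next trial at the first eligible level $\ge k+D'$, if there is one. If all trials fail, then their durations add up to at least the number of eligible levels. By (6.2) and Markov's inequality, the conditional probability that $N_n$ occurs and that there are at least $\alpha n/8-2$ eligible levels is at most $Ce^{-\delta_1\alpha n/8}$.

Multiplying by $e^{-\theta y}\,\mathbb P(B_y)$ and summing over $y$ gives at most $Ce^{-cn}\beta_n(\theta)$. Together with (6.1), this proves
$$\mathbb E[e^{-\theta r_n};N_n]\le Ce^{-(\mu+c)n}.$$

Finally, write $\lambda=(1-t)\theta+t(\theta\pm\varepsilon_0)$. Since $b_n(\theta\pm\varepsilon_0)\le1$, Hölder's inequality gives
$$\mathbb E[e^{-\lambda r_n};N_n]\le Ce^{-(1-t)(\mu+c)n}.$$
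For small $t$ this is the required estimate. ∎

*Proof of Lemma 4.1.* Every non-empty piece of length $m$ belongs to $N_m$. The exponential moments therefore follow from Theorem 6.1, applied with $\lambda=\theta\pm\eta$.

Let $F(\lambda,z)$ and $I(\lambda,z)$ be the integrals of $e^{-\lambda X}z^m$, with respect to $\mathbb P$, over the regular and the initial pieces, respectively. By Theorem 6.1, both are analytic near $(\theta,e^\mu)$. By Lemma 2.1,
$$\sum_{n\ge0}b_n(\lambda)z^n=I(\lambda,z)\sum_{j\ge0}F(\lambda,z)^j.$$
The left-hand side has radius of convergence $e^{-\Lambda(\lambda)}$. For $\lambda$ near $\theta$, this lies strictly inside the discs of convergence of $F$ and $I$. Hence
$$F\bigl(\lambda,e^{-\Lambda(\lambda)}\bigr)=1$$
for all $\lambda$ near $\theta$. At $\lambda=\theta$, this says that $Q$ is a probability measure. Differentiating at $\lambda=\theta$ and using $\Lambda'(\theta)=0$, we obtain $\int X\,dQ=0$. ∎

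## References

1. R. J. Baxter and A. J. Guttmann, Series expansion of the percolation probability for the directed square lattice, *J. Phys. A* **21** (1988), 3193–3204.
2. M. Bousquet-Mélou, Percolation models and animals, *European J. Combin.* **17** (1996), 343–369.
3. M. Campanino, J. T. Chayes and L. Chayes, Gaussian fluctuations of connectivities in the subcritical regime of percolation, *Probab. Theory Related Fields* **88** (1991), 269–341.
4. M. Campanino and D. Ioffe, Ornstein–Zernike theory for the Bernoulli bond percolation on $\mathbb Z^d$, *Ann. Probab.* **30** (2002), 652–682.
5. M. Campanino, D. Ioffe and O. Louidor, Finite connections for supercritical Bernoulli bond percolation in 2D, *Markov Process. Related Fields* **16** (2010), 225–266.
6. R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* **12** (1984), 999–1040.
7. R. Durrett and D. Griffeath, Supercritical contact processes on $\mathbb Z$, *Ann. Probab.* **11** (1983), 1–15.
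8. R. Durrett, R. H. Schonmann and N. I. Tanaka, Correlation lengths for oriented percolation, *J. Statist. Phys.* **55** (1989), 965–979.
9. P. Flajolet and A. Odlyzko, Singularity analysis of generating functions, *SIAM J. Discrete Math.* **3** (1990), 216–240.
10. G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
11. J. M. Hammersley and D. J. A. Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, *Quart. J. Math. Oxford* **13** (1962), 108–110.
12. Y. Heurteaux, Estimations de la dimension inférieure et de la dimension supérieure des mesures, *Ann. Inst. H. Poincaré Probab. Statist.* **34** (1998), 309–338.
13. T. Kuczek, The central limit theorem for the right edge of supercritical oriented percolation, *Ann. Probab.* **17** (1989), 1322–1332.
14. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
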